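\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Pauli congestion in many-particle quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The article considers $N$ non-interacting particles that start on distinct vertices of an arbitrary quantum graph. We compare the whole distribution of the number of particles in a target region for different statistics. It is proved that spin-polarized electrons minimize the mean of every convex function of this number among all spin states, entangled ones included, and that distinguishable particles lie between polarized electrons and bosons. Earlier general comparisons concern special functions, such as moments and the probabilities that the region is empty or full. As a consequence, the mean arrival times of polarized electrons majorize those of every other spin state. Polarization delays the last arrivals by a factor of at most 2, and this constant is optimal. Explicit networks show a Braess paradox for fermions but not for bosons, and conversely.
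\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question of whether the Pauli principle congests a quantum network. In Braess's paradox an extra road lengthens the travel time in a congested network \cite{braess}. Analogues have been found in mesoscopic conductors \cite{pala,sousa,barbosa} and in continuous-time quantum walks \cite{depaula}, where interference of a single particle is enough to produce them.

To isolate a collective effect, Lobanova, Lobanov and Pupasov-Maksimov \cite{llp} compared two fermions with two bosons on a graph of ten quantum dots (QDs). They computed the probability $P_\perp(t)$ that neither particle is in the target and a half-passage time derived from it. The fermions were faster in their examples, which they attributed to the smaller dimension of the fermionic state space. Both species responded similarly to an added edge, and the authors concluded that exclusion does not congest a small graph.

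The inequality for $P_\perp$ is a case of a general result. Shchesnovich \cite{shch} showed, by means of Schur's determinant inequality \cite{schur}, that indistinguishable fermions minimize the probability of finding all particles in a given set of modes. The inequalities of Hadamard and Marcus \cite{marcus} place distinguishable particles between fermions and bosons. The bosonic counterpart of Schur's inequality is false \cite{seron,pioge}, so such orderings cannot be taken for granted. Two-particle correlations have been compared in Refs.~\cite{robbio,shch26}. The noise and counting statistics of a singlet or triplet pair were found in Refs.~\cite{burkard,taddei}, and many-particle first-detection times were studied in Ref.~\cite{dittel}.

The general inequalities above control the first arrival, the last arrival and certain moments of the particle number. They do not control the arrivals in between. Here we order the entire counting distribution, in the convex order, for every graph, every particle number and every spin state of the electrons (Theorem~\ref{th:order}). One part of this ordering, that of polarized fermions and distinguishable particles, also follows from a classical theorem on sums of Bernoulli variables \cite{karlin}. To our knowledge the parts on entangled spin states and on bosons are new.

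The ordering gives an answer to the congestion problem (Theorem~\ref{th:times}). The total travel time does not depend on statistics. Exclusion advances the early arrivals and delays the late ones, so a criterion based on $P_\perp$ sees only its favorable side. We find the largest possible delay between spin states and show that statistics alone can decide whether Braess's paradox occurs.

\section{Formulation of the counting problem}

Let $\mathcal H$ be the one-particle orbital space of a network of QDs, together with its leads if there are any. The particles do not interact. The one-particle evolution $U$ is an arbitrary unitary that does not act on spin or other internal states. Initially there is one particle on each of the dots $|1\rangle,\dots,|N\rangle$.

Tracing out the internal states leaves a density matrix $\rho$ on $\mathcal H^{\otimes N}$ supported on
\begin{equation}
\mathcal M_N=\operatorname{span}\{|\pi(1)\rangle\otimes\dots\otimes|\pi(N)\rangle:\ \pi\in S_N\}.
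\end{equation}
We call any such $\rho$ a \emph{preparation}. The antisymmetric vector, denoted $f$, describes polarized fermions. The symmetric vector $b$ describes indistinguishable bosons. The maximally mixed state $d$ on $\mathcal M_N$ describes distinguishable particles.

Electrons in any pure or mixed spin state give a preparation with the following property, since an orbital has only two spin states.
\begin{quote}
(E) For every unit vector $w\in\mathcal H$, the number of particles in the orbital $w$ is at most 2 with probability one.
\end{quote}
This is all that we use about electrons. For $N=2$ every preparation satisfies (E), and a spin singlet gives the preparation $b$.

Let $P_0$ project on a region of the network and put $P=U^\dagger P_0U$. The number $K_\rho$ of particles found in the region has the generating function
\begin{equation}\label{eq:F}
F^P_\rho(z)=\E z^{K_\rho}=\Tr\rho\,(1+yP)^{\otimes N},\qquad y=z-1.
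\end{equation}
It depends on $P$ only through the $N\times N$ matrix $G_{ij}=\langle i|P|j\rangle$, which satisfies $0\le G\le I$. In particular,
\begin{gather}
F_f=\det(I+yG),\qquad F_b=\per(I+yG),\nonumber\\
F_d=\prod_i(1+yG_{ii}).\label{eq:three}
\end{gather}
The determinant is of the Levitov--Lesovik form \cite{levitov}. The terms of order $y$ and $y^2$ in \eqref{eq:F} give
\begin{align}
\E K_\rho&=\Tr G,\label{eq:mean}\\
\E\binom{K_\rho}{2}&=\sum_{i<j}\left[G_{ii}G_{jj}+(2s_{ij}-1)|G_{ij}|^2\right].\label{eq:second}
\end{align}
Here $s_{ij}$ is the weight in $\rho$ of the states symmetric under exchange of the dots $i$ and $j$. For electrons it is the probability that the spins on these dots form a singlet. It equals $0$, $1/2$ and $1$ for $f$, $d$ and $b$.

By \eqref{eq:mean}, statistics can change only the spread of the count. We write $K\preceq K'$ if $\E\varphi(K)\le\E\varphi(K')$ for every convex function $\varphi$. This is the \emph{convex order}. Put $(x)_+=\max(x,0)$. For integers $n\ge0$,
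\begin{equation*}
z^n=1+ny+y^2\sum_{k\ge1}(n-k)_+z^{k-1}.
\end{equation*}
Hence two counts in $\{0,\dots,N\}$ with equal means have generating functions related by
\begin{equation}\label{eq:criterion}
\frac{F'-F}{y^2}=\sum_{k=1}^{N-1}\left[\E(K'-k)_+-\E(K-k)_+\right]z^{k-1}.
\end{equation}
A convex function on $\{0,\dots,N\}$ is an affine function plus a nonnegative combination of the functions $(n-k)_+$. Therefore $K\preceq K'$ exactly when $(F'-F)/y^2$ is a polynomial in $z$ with nonnegative coefficients.

\section{Non-interacting particles on an arbitrary graph}

\subsection{Two-particle walks}

We begin with $N=2$. Writing $s=s_{12}$, we have
\begin{equation}\label{eq:two}
F_\rho=(1+yG_{11})(1+yG_{22})+(2s-1)y^2|G_{12}|^2 .
\end{equation}
Thus $F_b-F_f=2|G_{12}|^2(1-z)^2$. The probability that neither particle has arrived is smaller for fermions by $2|G_{12}|^2$, as observed in Ref.~\cite{llp}. The probability that both have arrived is smaller by exactly the same amount.

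For general $N$, Schur's inequality gives $F_\rho(z)\ge F_f(z)$ for $z\ge0$ \cite{schur,shch}. This fixes the signs of the terms $k=1$ and $k=N-1$ in \eqref{eq:criterion}, which are all the terms when $N\le3$. It does not fix the others.

The convex order is indeed a stronger property, as a weighted count shows. Give three dots the weights $0,1,2$, and let two particles occupy the orbitals $(1,\pm\sqrt2,1)/2$. For fermions the total weight is $1$ or $3$, with equal probabilities. For bosons it is $0,2,4$ with probabilities $1/8,3/4,1/8$. The generating functions are ordered, since their difference is $(1-z)^4/8$. Yet the mean absolute deviation is $1$ for fermions and only $1/2$ for bosons.

\subsection{Removal of one particle}\label{sec:removal}

The general case is treated by removing the particles one at a time. Let $e=|N\rangle$, $\eta=\langle e|P|e\rangle$ and $\theta=1-\eta$. Let $\mathcal H'$ be the orthogonal complement of $e$.

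In every basis vector of $\mathcal M_N$ exactly one tensor factor $p$ carries $e$. Deleting this factor defines a preparation of $N-1$ particles in $\mathcal H'$,
\begin{equation*}
\rho'=\sum_{p=1}^N\langle e|_p\,\rho\,|e\rangle_p .
\end{equation*}
For any operator $B$ on $\mathcal H'$, the operator $(|e\rangle\langle e|\oplus B)^{\otimes N}$ does not change the position $p$. Therefore
\begin{equation}\label{eq:reduce}
\Tr\rho\,(|e\rangle\langle e|\oplus B)^{\otimes N}=\Tr\rho'B^{\otimes(N-1)}.
\end{equation}
So the occupation of any orbital in $\mathcal H'$ has the same distribution in $\rho$ and $\rho'$, and $\rho'$ inherits (E). The preparations $f$ and $b$ reduce to $f$ and $b$.

If $\eta$ is $0$ or $1$, then $Pe=\eta e$, and \eqref{eq:reduce} gives
\begin{equation}\label{eq:trivial}
F^P_\rho=z^\eta F^{P-\eta|e\rangle\langle e|}_{\rho'} .
\end{equation}
Suppose now that $0<\eta<1$. The vector $w=(Pe-\eta e)/\sqrt{\eta\theta}$ is a unit vector in $\mathcal H'$. Since $P^2=P$,
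\begin{equation}\label{eq:plane}
Pe=\eta e+\sqrt{\eta\theta}\,w,\qquad Pw=\sqrt{\eta\theta}\,e+\theta w .
\end{equation}
The plane $\mathcal V$ spanned by $e$ and $w$ is thus invariant under $P$. Let $P'$ be the part of $P$ in $\mathcal V^\perp$, and let $P''=P'+|w\rangle\langle w|$. Both are projectors in $\mathcal H'$.

We use three observables: the number $K'$ of particles in the range of $P'$, the number $r$ of particles in $w$, and the exchange operator
\begin{equation*}
X=\sum_{p\ne q}\big(|e\rangle\langle w|\big)_p\big(|w\rangle\langle e|\big)_q .
\end{equation*}
They commute with each other and with the occupation of $e$, so they have a joint distribution in the state $\rho$. Put
\begin{equation*}
a=1+y\eta=\theta+\eta z,\qquad m=1+y\theta=\eta+\theta z .
\end{equation*}

\begin{lemma}
In every preparation, $X=0$ when $r=0$, and $X\in\{-1,r\}$ when $r\ge1$. Moreover,
\begin{equation}\label{eq:lemma}
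F^P_\rho=\E\left[z^{K'}\left(a\,m^r+\eta\theta\,y^2X\,m^{r-1}\right)\right].
\end{equation}
For $b$ one has $X=r$. For $f$ one has $r\le1$ and $X=-r$.
\end{lemma}

\begin{proof}
The state $\rho$ lies in the subspace with exactly one particle in $e$, so we may compress $(1+yP)^{\otimes N}$ to this subspace. Split it according to the set $S$ of tensor factors that lie in $\mathcal V$, so that $|S|=r+1$. Because $\mathcal V$ is invariant, different sets $S$ are not mixed. On the factors outside $S$ the operator acts as $z^{K'}$.

On the factors in $S$, a basis is labelled by the position $p\in S$ of $e$, the other $r$ factors carrying $w$. By \eqref{eq:plane}, the diagonal matrix elements equal $am^r$. An off-diagonal element changes $e$ into $w$ in one factor and $w$ into $e$ in another, so it equals $\eta\theta y^2m^{r-1}$.

In the same basis $X$ has zeros on the diagonal and ones elsewhere. This proves \eqref{eq:lemma}. The eigenvalue of $X$ is $r$ on the symmetric vector and $-1$ on its complement. An antisymmetric state has $r\le1$, and for $r=1$ it lies in that complement.
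\end{proof}

\subsection{Many-particle walks}

\begin{theorem}\label{th:order}
The following holds for every $N$, every one-particle evolution and every region.

(a) $K_f\preceq K_\rho$ for every preparation $\rho$ with property (E). In particular, this holds for electrons in any spin state.

(b) $K_f\preceq K_d\preceq K_b$. More generally, $K_\rho\preceq K_d$ for fermions in any separable internal state, and $K_d\preceq K_\rho$ for bosons in any separable internal state.
\end{theorem}

\begin{proof}
(a) We show by induction on $N$, for all spaces $\mathcal H$ and all projectors $P$, that
\begin{equation*}
D^P_\rho=\big(F^P_\rho-F^P_f\big)/y^2
\end{equation*}
is a polynomial with nonnegative coefficients. For $N=1$ it vanishes. If $\eta\in\{0,1\}$, the induction step follows from \eqref{eq:trivial}.

Let $0<\eta<1$. Since $am-\eta\theta y^2=z$, the round bracket in \eqref{eq:lemma} equals
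\begin{equation*}
\Lambda_r+\eta\theta y^2(1+X)\,m^{r-1}\mathbf 1_{r\ge1},
\end{equation*}
where $\Lambda_0=a$ and $\Lambda_r=zm^{r-1}$ for $r\ge1$. The values $\Lambda_0=\eta z+\theta$, $\Lambda_1=z$ and $\Lambda_2=\eta z+\theta z^2$ are all given by one formula:
\begin{equation}\label{eq:key}
\Lambda_r=\eta z+\theta z^r,\qquad r=0,1,2.
\end{equation}
By (E), no other value of $r$ occurs. By \eqref{eq:reduce}, $\E z^{K'}=F^{P'}_{\rho'}$ and $\E z^{K'+r}=F^{P''}_{\rho'}$. Hence
\begin{equation}\label{eq:recursion}
F^P_\rho=\eta z\,F^{P'}_{\rho'}+\theta\,F^{P''}_{\rho'}+\eta\theta\,y^2Q_\rho ,
\end{equation}
where
\begin{equation*}
Q_\rho=\E\left[z^{K'}(1+X)\,m^{r-1}\mathbf 1_{r\ge1}\right].
\end{equation*}
The polynomial $Q_\rho$ has nonnegative coefficients, because $X\ge-1$ and $m=\eta+\theta z$. The Lemma also gives $Q_f=0$. Subtracting \eqref{eq:recursion} for $f$ from \eqref{eq:recursion} for $\rho$, we obtain
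\begin{equation*}
D^P_\rho=\eta z\,D^{P'}_{\rho'}+\theta\,D^{P''}_{\rho'}+\eta\theta\,Q_\rho .
\end{equation*}
All three terms have nonnegative coefficients, which completes the induction.

(b) Let $\tilde G$ be $G$ without its last row and column. The compression of $P$ to $\mathcal H'$ is $P'+\theta|w\rangle\langle w|$. By \eqref{eq:reduce}, $\E[z^{K'}m^r]$ therefore equals $\per(I+y\tilde G)$ for $b$ and $\det(I+y\tilde G)$ for $f$. Inserting $X=\pm r$ in \eqref{eq:lemma} gives
\begin{align*}
F_b&=a\per(I+y\tilde G)+\eta\theta y^2\,\E_b\big[z^{K'}r\,m^{r-1}\big],\\
F_f&=a\det(I+y\tilde G)-\eta\theta y^2\,\E_f\big[z^{K'}r\,m^{r-1}\big].
\end{align*}
The last terms are absent if $\eta\in\{0,1\}$. Both expectations have nonnegative coefficients, and so does $a=1+yG_{NN}$. By induction, $(F_b-F_d)/y^2$ and $(F_d-F_f)/y^2$ have nonnegative coefficients.

For a product of pure internal states $\chi_1,\dots,\chi_N$, apply this result in the full one-particle space, to the orthonormal vectors $|i\rangle\otimes\chi_i$ and the projector $P\otimes1$. The diagonal entries $G_{ii}$, and hence $F_d$, are unchanged. A separable state is a mixture of such products, and mixing preserves the inequalities.
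\end{proof}

For $\rho=f$, Eq.~\eqref{eq:recursion} is the familiar conditioning of a determinantal measure on one site \cite{lyons}. The point of \eqref{eq:key} is that the same conditioning gives a lower bound when two particles can share an orbital.

Every matrix $0\le G\le I$ is a compression of a projector. Theorem~\ref{th:order} therefore strengthens the inequalities of Hadamard and Marcus for $I+(z-1)G$, and that of Schur under (E), from values at $z\ge0$ to signs of coefficients.

One consequence is that a single noise measurement controls the whole counting distribution.

\begin{corollary}\label{cor:tv}
Let $\rho$ satisfy (E), and let
\begin{equation*}
\Delta=\Var K_\rho-\Var K_f=4\sum_{i<j}s_{ij}|G_{ij}|^2 .
\end{equation*}
Then $|\Pr(K_\rho\in A)-\Pr(K_f\in A)|\le\Delta$ for every set $A$ of integers.
\end{corollary}

\begin{proof}
The value of $\Delta$ follows from \eqref{eq:mean} and \eqref{eq:second}. By Strassen's theorem \cite{strassen}, $K_f\preceq K_\rho$ implies that the two counts have a joint realization with $\E[K_\rho\,|\,K_f]=K_f$. Then $\E(K_\rho-K_f)^2=\Delta$. The counts are integers, so $\Pr(K_\rho\ne K_f)\le\Delta$.
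\end{proof}

The bound does not depend on $N$. It is attained by a singlet at a balanced beam splitter, where $K_f=1$, $K_\rho\in\{0,2\}$ and $\Delta=1$.

\subsection{Passage times}

On a closed graph, $P_\perp=\E(1-K)_+$ is the mean of a convex function. The half-passage time of Ref.~\cite{llp} is $\tau=\ln2/\lambda$, where we take $\lambda$ to be the time average of $-\ln P_\perp$. Thus $\tau_f\le\tau_d\le\tau_b$ on every graph, as already follows from the inequalities of Hadamard and Marcus. This quantity is sensitive only to the first particle.

To follow all the particles, attach outgoing leads that end in detectors. The arrival time is then a nonnegative one-particle observable. Let $P(t)$ be its spectral projector on the values larger than $t$, and let $G(t)$ be the corresponding matrix. We assume that $\int_0^\infty\Tr G(t)\,dt$ is finite.

The detectors record times $T_1\le\dots\le T_N$. The count $K_\rho(t)$ associated with $P(t)$ is the number of particles still travelling at time $t$. The mean total time of the last $k$ particles is
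\begin{equation}\label{eq:W}
W_k^\rho=\E\sum_{j=N-k+1}^NT_j=\int_0^\infty\E\min\{K_\rho(t),k\}\,dt .
\end{equation}
In particular, $W_1$ is the mean time needed to clear the network.

\begin{theorem}\label{th:times}
The total $W_N$ is the same for all preparations. For every $k$,
\begin{equation}\label{eq:Wchain}
W_k^b\le W_k^d\le W_k^f .
\end{equation}
If $\rho$ satisfies (E), then for every $k$
\begin{equation}\label{eq:Wbound}
W_k^\rho\le W_k^f\le2\,W_k^\rho ,
\end{equation}
and the delays obey the sum rule
\begin{equation}\label{eq:sumrule}
\sum_{k=1}^{N-1}\big(W_k^f-W_k^\rho\big)=2\sum_{i<j}s_{ij}\int_0^\infty|G_{ij}(t)|^2dt .
\end{equation}
For every $N\ge2$, the constant $2$ in \eqref{eq:Wbound} cannot be lowered at $k=1$.
\end{theorem}

\begin{proof}
By \eqref{eq:mean}, $W_N=\int_0^\infty\Tr G(t)\,dt$. The function $\min\{n,k\}=n-(n-k)_+$ is concave, so Theorem~\ref{th:order} gives \eqref{eq:Wchain} and the left inequality of \eqref{eq:Wbound}. Setting $z=1$ in \eqref{eq:criterion} shows that the sum of the coefficients is $\E\binom{K_\rho}{2}-\E\binom{K_f}{2}$. With \eqref{eq:second}, integration over $t$ gives \eqref{eq:sumrule}.

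For the factor 2 we use the standard fractional subadditivity of submodular functions (see, e.g., Ref.~\cite{feige}), written out for our case. Fix $t$. Let $g_j$ be the eigenvalues of $G(t)$, and let $n_j$ be the initial occupations of its eigenvectors, regarded as orbitals in the span of the initial dots. Then
\begin{equation*}
F_\rho=\E\prod_j(1+yg_j)^{n_j}.
\end{equation*}
So $K_\rho$ is distributed as $\sum_j\sum_{l=1}^{n_j}B_{jl}$. Here the $B_{jl}$ are Bernoulli variables with means $g_j$, independent of each other and of the occupations. Likewise $K_f$ is distributed as $\sum_jB_{j1}$.

Equation~\eqref{eq:mean}, applied to a single eigenvector, gives $\E n_j=1$. Since $n_j\le2$, it follows that $\Pr(n_j\ge1)\ge1/2$. Let $C_j=B_{j1}$ if $\sum_{i<j}B_{i1}<k$, and $C_j=0$ otherwise. Then
\begin{equation*}
\sum_jC_j=\min\{K_f,k\},\qquad \sum_{j:\,n_j\ge1}C_j\le\min\{K_\rho,k\}.
\end{equation*}
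The $C_j$ are independent of the occupations, so
\begin{equation*}
\E\min\{K_\rho,k\}\ge\tfrac12\,\E\min\{K_f,k\}.
\end{equation*}
Integration gives the right inequality of \eqref{eq:Wbound}. Its sharpness is shown in the next subsection.
\end{proof}

Theorem~\ref{th:times} says that the vector $(\E T_1,\dots,\E T_N)$ for polarized electrons majorizes the vector for any other spin state. For every $k$, the first $k$ polarized electrons take no more time in total, and the last $k$ take no less. By \eqref{eq:sumrule}, some of these inequalities are strict as soon as a pair with $s_{ij}>0$ has $\int|G_{ij}|^2dt>0$.

\subsection{Braess's paradox caused by statistics}

Suppose that an edge is added to the network, and let $\beta_\rho$ be the ratio of the new value of $W_1^\rho$ to the old one. A Braess paradox for the clearing time means $\beta_\rho>1$. Applying \eqref{eq:Wbound} to both networks gives, for every electron spin state,
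\begin{equation}\label{eq:beta}
\tfrac12\le\beta_f/\beta_\rho\le2 .
\end{equation}
Hence a slowdown of polarized electrons by more than a factor 2 is a slowdown for all spin states. We now show that both bounds are optimal.

Take two dots at zero energy with no direct tunneling, and couple them to wide-band outgoing leads. Lead $\ell$ has a coupling vector $\lambda_\ell\in\mathbb C^2$ and a flight time $L_\ell$ to its detector. The amplitudes on the dots evolve by
\begin{equation*}
V(t)=e^{-\Gamma t/2},\qquad\Gamma=\sum_\ell\lambda_\ell\lambda_\ell^\dagger .
\end{equation*}
An initial orbital $\phi$ emits the amplitude $\lambda_\ell^\dagger V(t')\phi$ into lead $\ell$ at time $t'$, and this part is detected at time $t'+L_\ell$. Therefore
\begin{equation}\label{eq:Glead}
G(t)=\sum_\ell\int_{(t-L_\ell)_+}^\infty V(t')\lambda_\ell\lambda_\ell^\dagger V(t')\,dt' .
\end{equation}
Table~\ref{tab:networks} defines three such networks. Network II is network I with an edge from dot 1 to the shortest lead. Network III is network II with an edge from dot 1 to lead 3.

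\begin{table}[b]
\caption{\label{tab:networks}Flight times and coupling vectors of the three networks. The parameters $L>0$ and $1<x<2$ are fixed, and $\gamma\ge1$ is large.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\ell$ & $L_\ell$ & I & II & III\\
\colrule
0 & $0$ & $\gamma^{3/2}(0,1)$ & $\gamma^{3/2}(1,1)$ & $\gamma^{3/2}(1,1)$\\
1 & $L$ & $\gamma^{1/2}(1,0)$ & $\gamma^{1/2}(1,0)$ & $\gamma^{1/2}(1,0)$\\
2 & $xL$ & $\gamma\,(0,1)$ & $\gamma\,(0,1)$ & $\gamma\,(0,1)$\\
3 & $L$ & $0$ & $0$ & $\gamma^2(1,0)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Define $E_\ell=\int_0^\infty V\lambda_\ell\lambda_\ell^\dagger V\,dt'$. These matrices are positive semidefinite and sum to $I$. Also
\begin{equation*}
\Tr E_\ell=\lambda_\ell^\dagger\Gamma^{-1}\lambda_\ell\le1 .
\end{equation*}
The term $\ell$ in \eqref{eq:Glead} equals $E_\ell$ for $t<L_\ell$. Since $\Gamma\ge\gamma I$, it is at most $e^{-\gamma(t-L_\ell)}I$ for $t>L_\ell$. By dominated convergence, the limit of $W_1$ as $\gamma\to\infty$ is determined by the limits of the $E_\ell$.

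In network I the matrix $\Gamma$ is diagonal, and
\begin{equation*}
E_1=|1\rangle\langle1|,\quad E_0=\frac{\gamma}{\gamma+1}|2\rangle\langle2|,\quad E_2=\frac{1}{\gamma+1}|2\rangle\langle2| .
\end{equation*}

In networks II and III, let $A$ be the most strongly coupled lead and $B$ the next. The vectors $\lambda_A$ and $\lambda_B$ make a fixed nonzero angle, so $\Gamma\ge c\|\lambda_B\|^2I$ with $c>0$ independent of $\gamma$. Hence $\Tr E_\ell\to0$ for all other leads.

Put $u=\lambda_A/\|\lambda_A\|$. Then $\Gamma/\|\lambda_A\|^2\to uu^\dagger$. If $\Gamma_+$ is the larger eigenvalue of $\Gamma$, its unit eigenvector $u_+$ tends to $u$ up to a phase, and
\begin{equation*}
u_+^\dagger E_Au_+=|\lambda_A^\dagger u_+|^2/\Gamma_+\to1 .
\end{equation*}
Together with $\Tr E_A\le1$, this gives $E_A\to uu^\dagger$ and therefore $E_B\to I-uu^\dagger$. In network II we have $A=0$ and $B=2$. In network III we have $A=3$ and $B=0$.

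Consequently, for almost every $t$,
\begin{equation*}
G(t)\to
\begin{cases}
\mathbf 1_{t<L}\,|1\rangle\langle1| & \text{in I and III},\\
\mathbf 1_{t<xL}\,|-\rangle\langle-| & \text{in II},
\end{cases}
\end{equation*}
where $|-\rangle=(|1\rangle-|2\rangle)/\sqrt2$. By \eqref{eq:two}, the probability $1-F_\rho(0)$ that a particle is still travelling is $1$ for $G=|1\rangle\langle1|$ and $1-s/2$ for $G=|-\rangle\langle-|$. Thus
\begin{equation}\label{eq:limits}
W_1^{\rm I}\to L,\qquad W_1^{\rm II}\to xL\Big(1-\frac s2\Big),\qquad W_1^{\rm III}\to L .
\end{equation}

For large $\gamma$, the step from I to II slows down polarized fermions, with $\beta_f\to x>1$. It speeds up bosons and singlets, with $\beta_b\to x/2<1$. If $x<4/3$, it also speeds up distinguishable particles. The step from II to III does the opposite for the two species: $\beta_f\to1/x<1$ and $\beta_b\to2/x>1$.

The mechanism is visible in network II, where only the orbital $|+\rangle=(|1\rangle+|2\rangle)/\sqrt2$ is coupled to the short lead. Exclusion always forces one polarized fermion into $|-\rangle$ and hence into the long lead. Two bosons both occupy $|+\rangle$ with probability $1/2$, by the Hong--Ou--Mandel effect \cite{hom}.

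The two steps approach the two bounds in \eqref{eq:beta}. Network II gives $W_1^f/W_1^b\to2$, which proves the sharpness in Theorem~\ref{th:times} for $N=2$. For larger $N$, add isolated dots, each coupled at the rate $\gamma$ to its own lead of zero length. They do not change the limits \eqref{eq:limits}.

\section{Conclusion}

This paper compared the counting statistics of non-interacting particles on an arbitrary quantum graph. Polarized electrons are minimal in the convex order among all spin states, and distinguishable particles lie between them and bosons. The Pauli principle leaves the total travel time unchanged and shifts it from the early arrivals to the late ones. Measured by the clearing time, congestion is present already for two dots. It costs at most a factor 2 relative to any other spin state, and it can create or remove Braess's paradox.

The identity \eqref{eq:key} fails at $r=3$, so our proof of Theorem~\ref{th:order}(a) needs property (E). We have not settled whether $K_f\preceq K_\rho$ holds for every preparation when $N\ge4$, for example for entangled states of fermions with three or more internal levels. Interactions and spin-dependent tunneling are also outside the scope of the results.

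\end{document}
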